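\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\nb}{\bar\nu}
\newcommand{\RV}{\mathscr{RV}}
\DeclareMathOperator{\gr}{gr}
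\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The summation formula for rational powers of arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the summation formula for rational powers conjectured by Bisui, Das, H\`a, and Monta\~no. It holds for all ideals in all algebras over a perfect field, and it fails over every imperfect field. For Noetherian domains over an arbitrary field, we determine which pairs of ideals satisfy it, and we describe the Rees valuations of their sum. When one of the algebras is smooth, we show that the formula always holds up to a shift of the exponent, and we find the optimal shift.
\end{abstract}

\maketitle

\section{Introduction}

The rational powers $\ov{I^w}$, $w\in\QQ_{\ge0}$, of an ideal $I$ interpolate between the integral closures of its ordinary powers. They originate in the work of Samuel and Rees \cite{Sa,Re} and were developed by Lejeune-Jalabert and Teissier \cite{LT}. They carry the same information as the set $\RV(I)$ of Rees valuations of $I$. Both are hard to compute, so it is useful to have formulas that reduce a given ideal to simpler ones.

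For sums of ideals, such formulas are known for multiplier ideals \cite{Mu,Ta} and for symbolic powers \cite{HNTT}. Banerjee and H\`a proved one for the rational powers of monomial ideals in disjoint sets of variables, and asked whether it holds for all ideals of polynomial rings \cite[Question 2.4]{BH}. Bisui, Das, H\`a, and Monta\~no then made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 1.1]{BDHM}}]\label{conj}
Suppose that $R$ and $S$ are normal domains of finite type over an algebraically closed field $\kk$, and let $T=R\otimes_\kk S$. Then all nonzero ideals $I\subset R$, $J\subset S$ and all $w\in\QQ_{\ge0}$ satisfy
\begin{equation}\label{SF}
\ov{(IT+JT)^w}=\sum_{\alpha\in\QQ\cap[0,w]}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T.
\end{equation}
\end{conjecture}

They obtained \eqref{SF} for ideals with a polyhedral structure that they call a Rees package, including monomial, determinantal, and Pfaffian ideals \cite[Theorems A and B]{BDHM}. For general ideals they proved the inclusion $\ov{(IT+JT)^w}\subseteq\ov{I^\tau}T+\ov{J^{w-\tau}}T$ when $\tau$ and $w-\tau$ are both sufficiently large \cite[Theorem C]{BDHM}. The conjecture amounts to this inclusion for all $0\le\tau\le w$. Our first theorem proves the conjecture and removes every hypothesis on the algebras.

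\begin{headthm}[Theorem \ref{thm:perfect}]\label{A}
Let $\kk$ be a perfect field. Then \eqref{SF} holds for all $\kk$-algebras $R$ and $S$, all ideals $I\subseteq R$ and $J\subseteq S$, and all $w\in\QQ_{\ge0}$.
\end{headthm}

The method also gives a polyhedral formula for sums of products of ideals (Theorem \ref{thm:poly}) and a criterion for $IT+JT$ to be normal (Corollary \ref{cor:normal}).

Over every imperfect field, \eqref{SF} fails already in $\kk[x]\otimes_\kk\kk[y]$. Example \ref{ex:imperfect} shows this, and it also shows that \cite[Theorem B]{BDHM} needs a separability hypothesis. The next theorem identifies the obstruction. We write $\kappa(v)$ for the residue field of a valuation $v$.

\begin{headthm}[Theorem \ref{thm:criterion}]\label{B}
Let $I$ and $J$ be nonzero proper ideals of Noetherian domains $R$ and $S$ over any field $\kk$. Then \eqref{SF} holds for all $w$ if and only if $\kappa(v)\otimes_\kk\kappa(u)$ is reduced for all $v\in\RV(I)$ and $u\in\RV(J)$.
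\end{headthm}

The same rings control the Rees valuations of the sum, whether or not \eqref{SF} holds. In particular, we obtain a positive answer to \cite[Question 4.14]{BDHM}.

\begin{headthm}[Theorem \ref{thm:rees}]\label{C}
In the situation of Theorem \ref{B}, suppose that $T$ is Noetherian. There is a bijection
\[
\RV(IT+JT)\longleftrightarrow\bigsqcup_{v\in\RV(I),\ u\in\RV(J)}\Min\big(\kappa(v)\otimes_\kk\kappa(u)\big).
\]
If $\kk$ is separably closed, then $|\RV(IT+JT)|=|\RV(I)|\,|\RV(J)|$.
\end{headthm}

Finally, we measure how far \eqref{SF} can be from true over an imperfect field. The answer is a uniform statement of Brian\c con--Skoda type.

\begin{headthm}[Theorem \ref{thm:shift}]\label{D}
Let $\kk$ have characteristic $p>0$, with $[\kk:\kk^p]=p^\delta$ and $0\le\delta\le\infty$. Let $R$ be a smooth $\kk$-algebra of dimension $d$, and put $c=\min\{\delta,d\}$. For every $\kk$-algebra $S$, all ideals $I\subseteq R$ and $J\subseteq S$, and all $w\in\QQ_{\ge0}$,
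\[
\ov{(IT+JT)^{w+c}}\subseteq\sum_{\alpha\in\QQ\cap[0,w]}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T\subseteq\ov{(IT+JT)^w}.
\]
For every $\kk$ and $d$, the shift $c$ is optimal, even for polynomial rings.
\end{headthm}

The proof of Theorem \ref{A} needs neither blowups nor vanishing theorems. The graded ring $G(I)$ of the filtration by rational powers is reduced \cite{LT,Kn}. The right side of \eqref{SF} is a filtration with graded ring $G(I)\otimes_\kk G(J)$, as in \cite[Proposition 3.3]{HNTT}, and it is integrally closed when this ring is reduced. Arguments of this kind are familiar for tensor products of non-archimedean seminorms; see Poineau \cite{Po}, Ben Yaacov \cite{BY}, and the recent work of Temkin and Zutler \cite{TZ}. We prove the trivially valued statements that we need. Theorem \ref{D} uses higher derivations along a $p$-basis of $\kk$. Their compatibility with integral dependence goes back to Seidenberg \cite{Se}; see also \cite{Ci} for derivations and rational powers.

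Section \ref{sec:order} sets up order functions and their tensor products. Section \ref{sec:perfect} proves Theorem \ref{A} and its consequences. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:rees}, and Theorem \ref{D} in Section \ref{sec:shift}.

\section{Rational powers and order functions}\label{sec:order}

This section collects the facts about filtrations used later. Rings are commutative with identity, and $\Min(A)$ is the set of minimal primes of $A$.

\begin{definition}[Rational powers]
For an ideal $I$ of a ring $A$ and $w=m/n\in\QQ_{\ge0}$, set $\ov{I^w}=\{x\in A\mid x^n\in\ov{I^m}\}$.
\end{definition}

\begin{remark}\label{rem:basic}
The sets $\ov{I^w}$ are well-defined ideals, they decrease as $w$ grows, and $\ov{I^\alpha}\,\ov{I^\beta}\subseteq\ov{I^{\alpha+\beta}}$. For Noetherian rings this is \cite[Proposition 10.5.2]{HS}. The general case follows because an equation of integral dependence lives in a finitely generated subring. By definition, $x\in\ov{I^w}$ if and only if $x^n\in\ov{I^{nw}}$. A ring map $A\to A'$ sends $\ov{I^w}$ into $\ov{(IA')^w}$. If it is faithfully flat, then $\ov{(IA')^w}\cap A=\ov{I^w}$, by \cite[Proposition 1.6.2]{HS}.
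\end{remark}

\begin{definition}[Order functions]
An \emph{order function} on $A$ is a map $\mu\colon A\to[0,\infty]$ such that
\[
\mu(0)=\infty,\qquad \mu(x+y)\ge\min\{\mu(x),\mu(y)\},\qquad \mu(xy)\ge\mu(x)+\mu(y).
\]
It is \emph{homogeneous} if $\mu(x^n)=n\mu(x)$ for all $x$ and all $n\ge1$. We put $\mu(I)=\inf_{x\in I}\mu(x)$ and
\[
\gr_\mu A=\bigoplus_{0\le w<\infty}\{\mu\ge w\}/\{\mu>w\}.
\]
A \emph{form} is an element of one of these summands. If $\mu(x)<\infty$, then $\ini_\mu(x)$ denotes the class of $x$ in degree $\mu(x)$.
\end{definition}

\begin{lemma}\label{lem:hom}
Let $\mu$ be an order function on $A$.
\begin{enumerate}[\rm(1)]
\item $\mu$ is homogeneous if and only if $\gr_\mu A$ is reduced.
\item If $\mu$ is homogeneous and $\mu(I)\ge1$, then $\mu(\ov{I^w})\ge w$ for all $w\in\QQ_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu(x)=\infty$, then $\mu(x^n)=\infty$. Otherwise $\mu(x^n)=n\mu(x)$ if and only if $\ini_\mu(x)^n\ne0$. An $\RR$-graded ring is reduced if and only if it has no nonzero nilpotent form, so (1) follows.

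For (2), by homogeneity we may take $w$ to be an integer. Let $x^r+a_1x^{r-1}+\dots+a_r=0$ with $a_i\in I^{wi}$. If $\mu(x)<w$, then $\mu(a_ix^{r-i})\ge wi+(r-i)\mu(x)>\mu(x^r)$ for each $i\ge1$. This is impossible.
\end{proof}

Let $\ord_I(x)=\sup\{n\mid x\in I^n\}$, and let $\nb_I(x)=\lim_n\ord_I(x^n)/n$ be the asymptotic Samuel function. We use Rees's valuation theorem in the following form.

\begin{theorem}[{\cite{Re}, \cite[Sections 6.9, 10.1, 10.2]{HS}}]\label{thm:Rees}
Let $I$ be an ideal of a Noetherian ring $A$.
\begin{enumerate}[\rm(1)]
\item $\nb_I$ is a homogeneous order function, its finite values are rational, and $\ov{I^w}=\{\nb_I\ge w\}$.
\item Suppose that $I$ is proper and contains a nonzerodivisor. Then $\nb_I=\min_{v\in\RV(I)}v$ for a unique finite set $\RV(I)$ from which no element can be omitted, where each $v$ is a discrete valuation of $\Quot(A/\mathfrak p_v)$ for some $\mathfrak p_v\in\Min(A)$, nonnegative on $A$ and scaled so that $v(I)=1$.
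\end{enumerate}
\end{theorem}

The elements of $\RV(I)$ are the \emph{Rees valuations} of $I$. We always scale them as in (2), and we view them as order functions on $A$. We write $G(I)=\gr_{\nb_I}A$. This ring is reduced by Lemma \ref{lem:hom}(1).

In the situation of (2), let $L_v\cong\kappa(v)[t^{\pm1}]$ be the graded ring of the valued field $\Quot(A/\mathfrak p_v)$. Since $\nb_I\le v$, there is a graded ring map $\phi_v\colon G(I)\to L_v$. It kills $\ini(a)$ exactly when $v(a)>\nb_I(a)$. Set
\[
D_v=\{x\in A\setminus\mathfrak p_v\mid v(x)<v'(x)\text{ for all }v'\in\RV(I)\setminus\{v\}\}.
\]
This set is closed under products, and it is nonempty because $v$ cannot be omitted. Moreover,
\begin{equation}\label{absorb}
x\in D_v\text{ and }a\notin\mathfrak p_v\quad\Longrightarrow\quad ax^n\in D_v\text{ for }n\gg0.
\end{equation}
Let $W_v\subseteq G(I)$ be the set of initial forms of elements of $D_v$.

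\begin{lemma}\label{lem:G}
The map $G(I)\to\prod_vL_v$ is injective, $\phi_v$ identifies $L_v$ with $W_v^{-1}G(I)$, and $W_vW_{v'}=0$ for $v\ne v'$. The assignment $v\mapsto\ker\phi_v$ is a bijection from $\RV(I)$ onto $\Min(G(I))$.
\end{lemma}

\begin{proof}
Injectivity holds because $\nb_I=\min v$. Suppose that $\phi_v(\ini(a))=0$ and $x\in D_v$. Then $v'(ax)>\nb_I(a)+\nb_I(x)$ for every $v'\in\RV(I)$, including $v'=v$. Hence $W_v$ annihilates $\ker\phi_v$. In particular it annihilates $W_{v'}$ for $v'\ne v$.

The elements of $\phi_v(W_v)$ are nonzero forms, hence units of $L_v$. Every nonzero form of $L_v$ is a quotient of two of them, as one sees by writing $a/b=ax^n/bx^n$ and using \eqref{absorb}. Thus $L_v=W_v^{-1}G(I)$. Finally, the primes $\ker\phi_v$ are pairwise incomparable and have intersection zero.
\end{proof}

\subsection*{Tensor products of order functions}
Let $\mu$ and $\nu$ be order functions on algebras $R$ and $S$ over a field $\kk$. For $f\in R\otimes_\kk S$ define
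\[
(\mu\otimes\nu)(f)=\sup\Big\{\min_i\big(\mu(a_i)+\nu(b_i)\big)\ \Big|\ f=\sum_ia_i\otimes b_i\Big\}.
\]
This is again an order function. A finite linearly independent family $(a_i)$ in $R$ is \emph{orthogonal} if $\mu(\sum c_ia_i)=\min\{\mu(a_i)\mid c_i\ne0\}$ for all $c_i\in\kk$.

\begin{lemma}\label{lem:tensor}
Put $\lambda=\mu\otimes\nu$.
\begin{enumerate}[\rm(1)]
\item Every $f\in R\otimes_\kk S$ can be written as $\sum c_{ij}\,a_i\otimes b_j$ with $c_{ij}\in\kk$ and with $(a_i)$ and $(b_j)$ orthogonal. For any such expression,
\[
\lambda(f)=\min\{\mu(a_i)+\nu(b_j)\mid c_{ij}\ne0\}.
\]
\item The natural map $\gr_\mu R\otimes_\kk\gr_\nu S\to\gr_\lambda(R\otimes_\kk S)$ is an isomorphism.
\item If $S\subseteq S'$ and $\nu$ is the restriction of an order function $\nu'$ on $S'$, then $\lambda$ is the restriction of $\mu\otimes\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family is orthogonal if and only if, for each $w\le\infty$, its members of order $w$ are linearly independent modulo $\{\mu>w\}$, which is read as $0$ when $w=\infty$. On a finite-dimensional subspace $U$, the subspaces $U\cap\{\mu\ge w\}$ form a finite flag. It follows that every orthogonal family in $U$ extends to an orthogonal basis of $U$. This gives the existence statement in (1).

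The inequality $\ge$ in (1) is clear. Let $f=\sum_ka'_k\otimes b'_k$ be another expression. Enlarge the two orthogonal families so that their spans contain all $a'_k$ and all $b'_k$. If $c_{ij}\ne0$, then $a_i\otimes b_j$ occurs in the expansion of some $a'_k\otimes b'_k$. For this $k$ we have $\mu(a'_k)+\nu(b'_k)\le\mu(a_i)+\nu(b_j)$. This proves (1), and (3) follows from it.

The map in (2) is surjective by (1). A nonzero form of degree $w$ in its source can be written as $\sum c_{ij}\ini(a_i)\otimes\ini(b_j)$, where the forms $\ini(a_i)$ are linearly independent, and so are the forms $\ini(b_j)$. Then $(a_i)$ and $(b_j)$ are orthogonal. By (1), $\sum c_{ij}a_i\otimes b_j$ has order exactly $w$, so the map is injective.
\end{proof}

\section{The summation formula over perfect fields}\label{sec:perfect}

In this section we prove Theorem \ref{A} and derive its consequences.

\begin{setup}\label{setup}
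Let $\kk$ be a field, let $R$ and $S$ be $\kk$-algebras, and let $I\subseteq R$ and $J\subseteq S$ be ideals. Put
\[
T=R\otimes_\kk S,\qquad K=IT+JT,\qquad F_w=\sum_{\alpha\in\QQ\cap[0,w]}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T.
\]
When $R$ and $S$ are Noetherian, put $\lambda=\nb_I\otimes\nb_J$. In positive characteristic, $\kk'$ is the perfect closure of $\kk$, and $R',S',T',I',J',K'$ denote base changes to $\kk'$.
\end{setup}

By Remark \ref{rem:basic}, we always have $F_w\subseteq\ov{K^w}$. When $R$ and $S$ are Noetherian,
\begin{equation}\label{level}
F_w=\{f\in T\mid\lambda(f)\ge w\}.
\end{equation}
Indeed, the supremum defining $\lambda$ is attained by Lemma \ref{lem:tensor}(1). If $\nb_I(a)+\nb_J(b)\ge w$, then $a\otimes b$ lies in the summand of $F_w$ indexed by the rational number $\alpha=\min\{\nb_I(a),w\}$. The other inclusion is clear.

\begin{remark}\label{rem:fg}
Let $f\in\ov{K^w}$. An equation expressing this involves finitely many elements of $R$, $S$, $I$, and $J$. So it already holds for the ideals $I\cap R_0$ and $J\cap S_0$, where $R_0\subseteq R$ and $S_0\subseteq S$ are suitable finitely generated subalgebras. To prove an inclusion $\ov{K^w}\subseteq F_{w'}$, we may therefore replace $R$, or $S$, or both, by finitely generated subalgebras.
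\end{remark}

\begin{proposition}\label{prop:reduced}
In Setup \ref{setup}, let $R$ and $S$ be Noetherian. Then $\ov{K^w}=F_w$ for all $w\in\QQ_{\ge0}$ if and only if $G(I)\otimes_\kk G(J)$ is reduced.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:tensor}(2) and \ref{lem:hom}(1), this ring is reduced if and only if $\lambda$ is homogeneous. Suppose that $\lambda$ is homogeneous. Since $\lambda(K)\ge1$, Lemma \ref{lem:hom}(2) and \eqref{level} give $\ov{K^w}\subseteq F_w$.

Conversely, suppose that $\ov{K^w}=F_w$ for all $w$. If $\lambda(f^n)\ge nw$, then $f^n\in\ov{K^{nw}}$, so $f\in\ov{K^w}$ and $\lambda(f)\ge w$. Hence $\lambda(f^n)\le n\lambda(f)$, and $\lambda$ is homogeneous.
\end{proof}

\begin{theorem}\label{thm:perfect}
In Setup \ref{setup}, let $\kk$ be perfect. Then $\ov{K^w}=F_w$ for all $w\in\QQ_{\ge0}$.
\end{theorem}

\begin{proof}
By Remark \ref{rem:fg} we may assume that $R$ and $S$ are Noetherian. The algebras $G(I)$ and $G(J)$ are reduced. Over a perfect field, a tensor product of reduced algebras is reduced \cite[Tag 00I4]{St}. Now apply Proposition \ref{prop:reduced}.
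\end{proof}

Two statements over arbitrary fields follow.

\begin{corollary}\label{cor:any}
Assume Setup \ref{setup}.
\begin{enumerate}[\rm(1)]
\item Suppose that $R=R_0\otimes_{\kk_0}\kk$ and $I=I_0R$, where $\kk_0\subseteq\kk$ is a perfect subfield and $I_0\subseteq R_0$ is an ideal. Then $\ov{K^w}=F_w$ for all $w$.
\item In characteristic $p>0$, we have $f\in\ov{K^w}$ if and only if $f^q\in F_{qw}$ for some power $q$ of $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:perfect} to $T=R_0\otimes_{\kk_0}S$ and use $\ov{I_0^\alpha}\subseteq\ov{I^\alpha}$.

In (2), the ``if'' part follows from $F_{qw}\subseteq\ov{K^{qw}}$. Let $f\in\ov{K^w}$. By Theorem \ref{thm:perfect} over $\kk'$, we can write $f=\sum a_i\otimes b_i$ in $T'$, with $a_i\in\ov{(I')^{\alpha_i}}$ and $b_i\in\ov{(J')^{w-\alpha_i}}$. For large $q$ we have $a_i^q\in R$ and $b_i^q\in S$. By faithful flatness, $a_i^q\in\ov{I^{q\alpha_i}}$ and $b_i^q\in\ov{J^{q(w-\alpha_i)}}$. Thus $f^q=\sum a_i^q\otimes b_i^q\in F_{qw}$.
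\end{proof}

Part (1) applies to each class of ideals listed in \cite[Theorem A]{BDHM}, and it allows the second ideal to be arbitrary. The argument for Theorem \ref{thm:perfect} also extends the Newton polyhedron description of monomial ideals, with ideals in place of variables.

\begin{theorem}\label{thm:poly}
Let $R_1,\dots,R_n$ be reduced algebras over a perfect field $\kk$, with ideals $I_i\subseteq R_i$, and let $T=R_1\otimes_\kk\dots\otimes_\kk R_n$. For a finite nonempty set $\Lambda\subset\ZZ_{\ge0}^n$, put
\[
M=\sum_{m\in\Lambda}I_1^{m_1}\cdots I_n^{m_n}T,\qquad \Gamma=\conv(\Lambda)+\RR_{\ge0}^n.
\]
Then for every $w\in\QQ_{>0}$,
\[
\ov{M^w}=\sum_{\alpha\in w\Gamma\cap\QQ^n}\ov{I_1^{\alpha_1}}\cdots\ov{I_n^{\alpha_n}}\,T.
\]
\end{theorem}

\begin{proof}
Let $\alpha\in w\Gamma\cap\QQ^n$. Then $\alpha\ge\sum_{m\in\Lambda}c_mm$ componentwise, for some $c_m\in\QQ_{\ge0}$ with sum $w$. Let $N$ be a common denominator of the $\alpha_i$ and the $c_m$. If $a_i\in\ov{I_i^{\alpha_i}}$, then $(a_1\otimes\dots\otimes a_n)^N$ is integral over $\prod_iI_i^{N\alpha_i}T\subseteq M^{Nw}$. This proves $\supseteq$.

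For $\subseteq$, we may assume as in Remark \ref{rem:fg} that each $R_i$ is Noetherian. Write
\[
\Gamma=\{X\in\RR^n_{\ge0}\mid\langle h,X\rangle\ge1\text{ for all }h\in H\}
\]
with $H\subset\RR^n_{\ge0}$ finite. For $h\in H$, put $\mu_{h,i}=h_i\nb_{I_i}$ if $h_i>0$. If $h_i=0$, let $\mu_{h,i}$ take the value $0$ on all nonzero elements. These order functions are homogeneous, the latter because $R_i$ is reduced. Since $\kk$ is perfect, $\lambda_h=\mu_{h,1}\otimes\dots\otimes\mu_{h,n}$ is homogeneous too. Also $\lambda_h(M)\ge1$, so $\lambda_h(f)\ge w$ for $f\in\ov{M^w}$.

Expand $f$ in products of $\nb_{I_i}$-orthogonal families. These families are orthogonal for every $\mu_{h,i}$. By repeated use of Lemma \ref{lem:tensor}(1), each term $a_1\otimes\dots\otimes a_n$ that occurs satisfies $\sum_{h_i>0}h_i\nb_{I_i}(a_i)\ge w$ for all $h\in H$. For a large integer $N$, the numbers $\alpha_i=\min\{\nb_{I_i}(a_i),N\}$ thus define a point of $w\Gamma\cap\QQ^n$, and $a_i\in\ov{I_i^{\alpha_i}}$.
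\end{proof}

We next determine when integer exponents suffice. For monomial ideals, the ``if'' part of (1) below is due to Banerjee and H\`a \cite{BH}, extending a result of Mau and Trung \cite{MT}. Recall that an ideal is \emph{normal} if all its powers are integrally closed.

\begin{corollary}\label{cor:normal}
In Setup \ref{setup}, let $\kk$ be perfect, $R$ and $S$ Noetherian, and $I$ and $J$ proper.
\begin{enumerate}[\rm(1)]
\item We have $\ov{K^n}=\sum_{i=0}^n\ov{I^i}\,\ov{J^{n-i}}\,T$ for all integers $n\ge1$ if and only if at least one of $\nb_I$ and $\nb_J$ takes all its values in $\ZZ\cup\{\infty\}$.
\item $K$ is normal if and only if $I$ and $J$ are normal and at least one of $\bigoplus_nI^n/I^{n+1}$ and $\bigoplus_nJ^n/J^{n+1}$ is reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda^\flat=\lfloor\nb_I\rfloor\otimes\lfloor\nb_J\rfloor$. The two sides in (1) are $\{\lambda\ge n\}$ and $\{\lambda^\flat\ge n\}$. They agree if $\nb_I$ or $\nb_J$ is integer valued. Otherwise, choose $a\in R$ and $b\in S$ whose orders are finite and not integers. After replacing $a$ and $b$ by powers, we may assume that both orders have fractional part at least $1/2$. Lemma \ref{lem:tensor}(1) then gives $\lambda(a\otimes b)\ge\lambda^\flat(a\otimes b)+1$, so equality fails for $n=\lambda^\flat(a\otimes b)+1$.

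For (2), note that $K^n=\{\ord_I\otimes\ord_J\ge n\}$ and that $(\ord_I\otimes\ord_J)(a\otimes1)=\ord_I(a)$. Hence if $K$ is normal, so is $I$, and likewise $J$. Now suppose that $I$ and $J$ are normal. Then the sum in (1) is $K^n$, and $\ord_I=\lfloor\nb_I\rfloor$. So $\nb_I$ is integer valued if and only if $\ord_I$ is homogeneous, and similarly for $J$. The claim follows from (1) and Lemma \ref{lem:hom}(1).
\end{proof}

\begin{remark}
For Noetherian $R$, $S$, and $T$, Dey, H\`a, Mahato, and Mantero show that \eqref{SF} implies the analogous formula for rational symbolic powers \cite[Section 3]{DHMM}. Combined with their result, Theorem \ref{thm:perfect} answers \cite[Question 3.17]{DHMM} positively over perfect fields. Over imperfect fields the answer is negative. Indeed, the three ideals of Example \ref{ex:imperfect} have maximal radicals, so their rational symbolic powers are their rational powers.
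\end{remark}

\section{Rees valuations and the summation formula}\label{sec:rees}

This section contains the proofs of Theorems \ref{B} and \ref{C}. The field $\kk$ is arbitrary.

\begin{setup}\label{setup2}
In Setup \ref{setup}, let $R$ and $S$ be Noetherian domains, and let $I$ and $J$ be nonzero and proper. Put $B=G(I)\otimes_\kk G(J)=\gr_\lambda T$. For $v\in\RV(I)$ and $u\in\RV(J)$, put
\[
B_{v,u}=L_v\otimes_\kk L_u\cong\big(\kappa(v)\otimes_\kk\kappa(u)\big)[s^{\pm1},t^{\pm1}].
\]
\end{setup}

\begin{lemma}\label{lem:B}
In Setup \ref{setup2}, each $B_{v,u}$ is a localization of $B$, and $B\to\prod B_{v,u}$ is injective. Each minimal prime of $B$ survives in exactly one $B_{v,u}$, so that
\[
\Min(B)\cong\bigsqcup_{v,u}\Min\big(\kappa(v)\otimes_\kk\kappa(u)\big).
\]
\end{lemma}

\begin{proof}
Tensor the statements of Lemma \ref{lem:G} for $I$ and for $J$ over $\kk$. This gives the injectivity, and it shows that $B_{v,u}$ is obtained from $B$ by inverting $W_v\otimes1$ and $1\otimes W_u$. By injectivity, each minimal prime of $B$ is contracted from some $B_{v,u}$. It cannot survive in two of them, since $W_vW_{v'}=0$ for $v\ne v'$ and $W_uW_{u'}=0$ for $u\ne u'$. Finally, adjoining Laurent variables does not change the set of minimal primes.
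\end{proof}

\begin{theorem}\label{thm:criterion}
Assume Setup \ref{setup2}.
\begin{enumerate}[\rm(1)]
\item $\ov{K^w}=F_w$ for all $w$ if and only if $\kappa(v)\otimes_\kk\kappa(u)$ is reduced for all $v\in\RV(I)$ and $u\in\RV(J)$.
\item For fixed $R$ and $I$, formula \eqref{SF} holds for all $w$ and all ideals $J$ of all $\kk$-algebras $S$ if and only if $\kappa(v)$ is separable over $\kk$ for all $v\in\RV(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:B}, $B$ is reduced if and only if every $B_{v,u}$ is reduced. So (1) follows from Proposition \ref{prop:reduced}.

For (2), suppose that every $\kappa(v)$ is separable. By Remark \ref{rem:fg} we may take $S$ Noetherian. Then $G(I)\otimes_\kk G(J)$ embeds in the reduced ring $\prod_v(\kappa(v)\otimes_\kk G(J))[t^{\pm1}]$, and Proposition \ref{prop:reduced} applies. Conversely, apply (1) to $J=(y)\subset E[y]$, where $E$ is any extension field of $\kk$. It shows that $\kappa(v)\otimes_\kk E$ is reduced, so $\kappa(v)$ is separable.
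\end{proof}

\begin{example}\label{ex:imperfect}
Let $\kk$ be imperfect of characteristic $p$, and pick $a\in\kk\setminus\kk^p$. Consider the maximal ideals $I=(x^p-a)\subset\kk[x]$ and $J=(y^p-a)\subset\kk[y]$. Since $(x-y)^p\in K$, we have $x-y\in\ov{K^{1/p}}$. But $F_{1/p}=K$ does not contain $x-y$, so \eqref{SF} fails.

The ideal $I$ has a Rees package in the sense of \cite[Definition 3.5]{BDHM}. It is given by the basis $x^i(x^p-a)^j$ with $0\le i<p$ and $j\ge0$, the valuation $\ord_I$, and the polyhedron $[1,\infty)$. The same is true of $J$. Hence \cite[Theorem B]{BDHM}, which is stated over any field, needs the condition in Theorem \ref{thm:criterion}(1). The difficulty is that a valuation need not remain one after the extension of scalars in the proof of \cite[Lemma 4.5]{BDHM}. By Corollary \ref{cor:any}(1), the applications to invariant ideals in \cite[Corollary 4.9]{BDHM} are unaffected.
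\end{example}

We turn to the Rees valuations of $K$. In Setup \ref{setup2} the ideal $K$ is proper, and it contains a nonzerodivisor because $T$ is flat over $R$. So Theorem \ref{thm:Rees}(2) applies to $K$ whenever $T$ is Noetherian.

\begin{theorem}\label{thm:rees}
In Setup \ref{setup2}, let $T$ be Noetherian.
\begin{enumerate}[\rm(1)]
\item Each $V\in\RV(K)$ restricts to some $v\in\RV(I)$ on $R$ and to some $u\in\RV(J)$ on $S$. Those $V$ that restrict to a given pair $(v,u)$ are in bijection with $\Min(\kappa(v)\otimes_\kk\kappa(u))$.
\item If $\kappa(v)\otimes_\kk\kappa(u)$ is a domain, then the only such $V$ is $v\otimes u$.
\end{enumerate}
In particular, $|\RV(K)|=|\RV(I)|\,|\RV(J)|$ if $\kk$ is separably closed. If $\kk$ is algebraically closed, then $\RV(K)=\{v\otimes u\mid v\in\RV(I),\ u\in\RV(J)\}$.
\end{theorem}

\begin{proof}
Since $\lambda\le\nb_K$, there is a graded ring map $\psi\colon B\to G(K)$. We claim that it induces a homeomorphism of spectra. In characteristic zero it is an isomorphism, by Theorem \ref{thm:perfect}. In characteristic $p$ we apply Corollary \ref{cor:any}(2) twice.

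If $\psi(\ini_\lambda(f))=0$, choose a rational $w$ with $\lambda(f)<w\le\nb_K(f)$. Then $\lambda(f^q)\ge qw>q\lambda(f)$ for some $q$, so $\ini_\lambda(f)$ is nilpotent. Thus $\ker\psi$ consists of nilpotent elements. Next, if $\nb_K(f)=w<\infty$, then $\lambda(f^q)=qw$ for some $q$. So the $q$-th power of $\ini_{\nb_K}(f)$ lies in the image of $\psi$. Since Frobenius is additive, every element of $G(K)$ has a power in the image. These two properties imply the claim \cite[Tag 0BR8]{St}.

By Lemma \ref{lem:G}, the assignment $V\mapsto P_V=\ker(\phi_V\psi)$ is therefore a bijection from $\RV(K)$ onto $\Min(B)$. For $g\in T$ with $\lambda(g)<\infty$, we have
\begin{equation}\label{detect}
\ini_\lambda(g)\notin P_V\iff V(g)=\lambda(g).
\end{equation}
Let $(v,u)$ be the pair for which $P_V$ survives in $B_{v,u}$. For $x\in D_v$, the form $\ini_\lambda(x\otimes1)$ is a unit in $B_{v,u}$, so $V(x\otimes1)=v(x)$ by \eqref{detect}. Applying this to $x$ and to $ax^n$ as in \eqref{absorb}, we get $V(a\otimes1)=v(a)$ for all nonzero $a\in R$. Similarly $V$ restricts to $u$ on $S$. Now (1) follows from Lemma \ref{lem:B}.

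In case (2), $B_{v,u}$ is a domain, so $P_V=\ker(B\to B_{v,u})$. Put $\rho=v\otimes u$. By Lemma \ref{lem:tensor}, $\rho$ is finite on nonzero elements, and $\gr_\rho T$ is a subring of $B_{v,u}$. Thus $\rho$ is a valuation, and $\lambda\le\rho$.

Write a nonzero $f\in T$ as $\sum a_i\otimes b_i$, with $a_i,b_i\ne0$ and $v(a_i)+u(b_i)\ge\rho(f)$. Choose $x\in D_v$, $y\in D_u$, and $n$ so large that all $a_ix^n\in D_v$ and all $b_iy^n\in D_u$. Then $g=f\cdot(x\otimes y)^n$ satisfies $\lambda(g)\ge\rho(g)$, hence $\lambda(g)=\rho(g)$. So $\ini_\lambda(g)$ has nonzero image in $B_{v,u}$, and \eqref{detect} gives $V(g)=\rho(g)$. Since $V$ and $\rho$ agree on $x\otimes y$, we conclude that $V(f)=\rho(f)$.

The last assertions hold because a tensor product of two fields has a single minimal prime over a separably closed field, and is a domain over an algebraically closed field.
\end{proof}

\section{The optimal shift over imperfect fields}\label{sec:shift}

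In this section we prove Theorem \ref{D}. Throughout, $\kk$ has characteristic $p>0$ and $[\kk:\kk^p]=p^\delta$, where $0\le\delta\le\infty$. We keep Setup \ref{setup}.

\begin{theorem}\label{thm:shift}
Let $R$ be smooth of dimension $d$ over $\kk$, and put $c=\min\{\delta,d\}$. Then $\ov{K^{w+c}}\subseteq F_w$ for all $w\in\QQ_{\ge0}$. For each rational $c'$ with $0\le c'<c$, the inclusion $\ov{K^{w+c'}}\subseteq F_w$ fails for some $w$ and some ideals of $R=\kk[x_1,\dots,x_d]$ and $S=\kk[y_1,\dots,y_c]$.
\end{theorem}

The proof has two steps. The first reduces the theorem to a statement about $I$ alone. It is here that we avoid a second shift coming from $J$.

\begin{lemma}\label{lem:transfer}
Let $R$ be finitely generated and let $c\in\QQ_{\ge0}$. Suppose that $\ov{(I')^{w+c}}\subseteq\ov{I^w}R'$ for all $w\in\QQ_{\ge0}$. Then $\ov{K^{w+c}}\subseteq F_w$ for all $S$, $J$, and $w$.
\end{lemma}

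\begin{proof}
We may assume that $S$ is finitely generated. Let $f\in\ov{K^{w+c}}$. By Theorem \ref{thm:perfect} over $\kk'$,
\[
f\in\sum_{\alpha\in\QQ\cap[0,w+c]}\ov{(I')^\alpha}\;\ov{(J')^{w+c-\alpha}}\,T'.
\]
Put $\beta=\max\{\alpha-c,0\}$. Then $0\le\beta\le w$, and the summand indexed by $\alpha$ lies in $\ov{I^\beta}\,\ov{(J')^{w-\beta}}\,T'$. Viewing $T'$ as $R\otimes_\kk S'$, we obtain $(\nb_I\otimes\nb_{J'})(f)\ge w$. By faithful flatness, $\nb_{J'}$ restricts to $\nb_J$ on $S$. Lemma \ref{lem:tensor}(3) now gives $\lambda(f)\ge w$, that is, $f\in F_w$.
\end{proof}

The second step bounds the failure of rational powers to commute with inseparable base change.

\begin{proposition}\label{prop:base}
Let $R$ be smooth of dimension $d$ over $\kk$, and put $c=\min\{\delta,d\}$. Then $\ov{(I')^{w+c}}\subseteq\ov{I^w}R'$ for all $w\in\QQ_{\ge0}$.
\end{proposition}

\begin{proof}
If $\delta=0$, then $R'=R$. If $d=0$, then $R$ and $R'$ are finite products of fields, and both sides equal $I'$ for $w>0$. So assume that $\delta,d\ge1$.

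\emph{The shift $d$ suffices.} The ring $R'$ is regular of dimension $d$. The Brian\c con--Skoda theorem \cite{LS}, \cite[Corollary 13.3.4]{HS} states that $\ov{(I')^{n+d}}\subseteq(I')^{n+1}$ for all integers $n\ge0$. Taking $n=\lfloor w\rfloor$ gives $\ov{(I')^{w+d}}\subseteq I^{n+1}R'\subseteq\ov{I^w}R'$.

\emph{The shift $\delta$ suffices when $\delta<\infty$.} Let $a_1,\dots,a_\delta$ be a $p$-basis of $\kk$. For each power $Q$ of $p$ we have $\kk=\kk^Q[X_1,\dots,X_\delta]/(X_i^Q-a_i^Q)$. So there is a unique $\kk^Q$-algebra map
\[
\kk\to\kk[t_1,\dots,t_\delta]/(t_1^Q,\dots,t_\delta^Q),\qquad a_i\mapsto a_i+t_i.
\]
These maps are compatible, and they define a ring map $\theta\colon\kk\to\kk[[t]]$ that is the identity modulo $(t)$. Regard $R[[t]]$ as a $\kk$-algebra through $\theta$. Since $R$ is smooth, the identity of $R$ lifts successively modulo the powers of $(t)$. Hence $\theta$ extends to a ring map $\theta\colon R\to R[[t]]$ with $\theta(r)\equiv r$ modulo $(t)$.

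Let $f\in\ov{(I')^{w+\delta}}$. For some power $q$ of $p$ we have $f\in\ov{(IR_q)^{w+\delta}}$, where
\[
R_q=R\otimes_\kk\kk^{1/q}=R[X_1,\dots,X_\delta]/(X_i^q-a_i).
\]
Let $b_i$ be the class of $X_i$. Define a ring map $\Theta\colon R_q\to R_q[[z_1,\dots,z_\delta]]$ by
\[
\Theta(r)=\theta(r)|_{t_i=z_i^q}\quad(r\in R),\qquad\Theta(b_i)=b_i+z_i.
\]
It is well defined because $(b_i+z_i)^q=a_i+z_i^q=\Theta(a_i)$. Put $\mu=\nb_{IR_q}$, and define an order function $\omega$ on $R_q[[z]]$ by
\[
\omega\Big(\sum_ng_nz^n\Big)=\min_n\Big(\mu(g_n)+\frac{|n|}{q}\Big),\qquad |n|=n_1+\dots+n_\delta.
\]
Its graded ring is the polynomial ring $G(IR_q)[z_1,\dots,z_\delta]$, with $\deg z_i=1/q$. This ring is reduced, so $\omega$ is homogeneous. For $r\in I$ we have $\Theta(r)\equiv r$ modulo $(z_1^q,\dots,z_\delta^q)$, and hence $\omega(\Theta(r))\ge1$. Lemma \ref{lem:hom}(2), applied to $\omega\circ\Theta$ and $IR_q$, now gives
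\begin{equation}\label{omega}
\omega(\Theta(f))\ge w+\delta.
\end{equation}

Write $f=\sum_mr_mb^m$ with $r_m\in R$, where $m$ runs over $\{0,\dots,q-1\}^\delta$. Modulo $(z_1^q,\dots,z_\delta^q)$ we have $\Theta(f)\equiv\sum_mr_m(b+z)^m$. So for $n\in\{0,\dots,q-1\}^\delta$, the coefficient of $z^n$ in $\Theta(f)$ is
\[
g_n=r_n+\sum_{m\ge n,\ m\ne n}\binom mn r_mb^{m-n}.
\]
Since $|n|/q<\delta$, inequality \eqref{omega} yields $\mu(g_n)\ge w$. By descending induction on $|n|$, we get $\mu(r_n)\ge w$ for every $n$. Therefore $r_n\in\ov{(IR_q)^w}\cap R=\ov{I^w}$, and $f\in\ov{I^w}R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
The inclusion follows from Proposition \ref{prop:base} and Lemma \ref{lem:transfer}. For optimality, let $c\ge1$ and choose $p$-independent elements $a_1,\dots,a_c\in\kk$. For a power $q$ of $p$, set
\[
I=(x_1^q-a_1,\dots,x_c^q-a_c),\qquad J=(y_1^q-a_1,\dots,y_c^q-a_c),\qquad f=\prod_{i=1}^c(x_i-y_i)^{q-1}.
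\]
The ideals $I$ and $J$ are prime, so $F_w\subseteq K$ for all $w>0$. The monomials of degree less than $q$ in each of $x_1,\dots,x_c,y_1,\dots,y_c$ form a basis of $T/K$, so $f\notin K$. On the other hand $(x_i-y_i)^q\in K$, which gives $f\in\ov{K^{c(1-1/q)}}$. Given $c'<c$, take $q$ so large that $w=c(1-1/q)-c'$ is positive. Then $f\in\ov{K^{w+c'}}\setminus F_w$.
\end{proof}

\begin{remark}
Smoothness cannot be weakened to regularity in Theorem \ref{thm:shift}. Let $a\in\kk\setminus\kk^p$, let $N\ge2$ be prime to $p$, and consider the one-dimensional regular ring $R=\kk[x,y]/(y^N-x^p+a)$. Take $I=(y)$, $S=\kk(a^{1/p})$, and $J=0$. Then $x-a^{1/p}$ lies in $\ov{K^{N/p}}$, but it does not lie in $yT$, which contains $F_w$ for all $w>0$. So the shift needed grows with $N$.

Nevertheless, a reduced finitely generated algebra $R$ admits some shift that works for all $I$, $S$, $J$, and $w$ if and only if $R$ is geometrically reduced. Indeed, if $R'$ is reduced, then Huneke's uniform Brian\c con--Skoda theorem \cite[Theorem 4.13]{Hu} provides an integer $e$ such that $\ov{\mathfrak a^{n+e}}\subseteq\mathfrak a^n$ for all ideals $\mathfrak a\subseteq R'$ and all $n\ge0$. Lemma \ref{lem:transfer} then applies with $c=e+1$. If $R'$ is not reduced, take $S=\kk'$, $I=0$, and $J=0$. For $w>0$ we have $F_w=0$, while $\ov{K^w}$ is the nilradical of $R'$.
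\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} A. Banerjee and T. H. H\`a, \emph{Integral closures of powers of sums of ideals}, arXiv:2207.00730.

\bibitem{BY} I. Ben Yaacov, \emph{Tensor products of valued fields}, arXiv:1302.1381.

\bibitem{BDHM} S. Bisui, S. Das, T. H. H\`a, and J. Monta\~no, \emph{Rational powers, invariant ideals, and the summation formula}, arXiv:2402.12350. Statement numbers refer to the arXiv version.

\bibitem{Ci} C. Ciuperc\u a, \emph{Derivations and rational powers of ideals}, Arch. Math. (Basel) 114 (2020).

\bibitem{DHMM} S. Dey, T. H. H\`a, D. Mahato, and P. Mantero, \emph{Rational symbolic powers of ideals}, arXiv:2511.02732.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung, and T. N. Trung, \emph{Symbolic powers of sums of ideals}, Math. Z. 294 (2020), 1499--1520.

\bibitem{Hu} C. Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. 107 (1992), 203--223.

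\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{Kn} A. Knutson, \emph{Balanced normal cones and Fulton--MacPherson's intersection theory}, Pure Appl. Math. Q. 2 (2006), 1103--1130.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) 17 (2008), 781--859.

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. 28 (1981), 199--222.

\bibitem{MT} D. H. Mau and T. N. Trung, \emph{Stability of associated primes and depth of integral closures of powers of edge ideals}, arXiv:2108.01830.

\bibitem{Mu} M. Musta\c t\u a, \emph{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. 354 (2002), 205--217.

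\bibitem{Po} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013), 267--297.

\bibitem{Re} D. Rees, \emph{Valuations associated with ideals (II)}, J. London Math. Soc. 31 (1956), 221--228.

\bibitem{Sa} P. Samuel, \emph{Some asymptotic properties of powers of ideals}, Ann. of Math. (2) 56 (1952), 11--21.

\bibitem{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Ta} S. Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. 128 (2006), 1345--1362.

\bibitem{TZ} M. Temkin and G. Zutler, \emph{Geometrically multiplicative non-archimedean norms}, arXiv:2608.19481.

\end{thebibliography}

\end{document}
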